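\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cone}{\mathcal{C}_{\alpha}}

\begin{document}

\title[Rotational Symmetry via the Avoidance Principle]{Rotational Symmetry of Mean-convex Self-expanders via the Avoidance Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fong and McGrath's theorem that a mean-convex self-expander with ends asymptotic to coaxial round cones is rotationally symmetric. Radial projection shows that each component has a single end, and the avoidance principle then gives the symmetry. The proof uses no stability operator, curvature estimate or existence theorem, and it needs only $C^0$ convergence to the cones.
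\end{abstract}

\maketitle

\section{Introduction}

Let $F:\Sigma^n\to\R^{n+1}$, $n\ge 2$, be a smooth immersed hypersurface, possibly disconnected, with unit normal $\nu$ and mean curvature vector $H\nu$. We call $\Sigma$ a \emph{self-expander} if
\begin{equation}\label{eq:expander}
H=\frac12\langle F,\nu\rangle .
\end{equation}
This condition does not depend on the choice of $\nu$. It says that the immersions $\sqrt t\,F$, $t>0$, move by mean curvature flow (MCF). As in \cite{FM}, \emph{mean-convex} means $H>0$. One may also allow $H\ge0$; see Remark \ref{rem:weak}.

Self-expanders arose in the work of Ecker--Huisken \cite{EH} as long-time limits of entire graphs. Angenent--Chopp--Ilmanen \cite{ACI} and Helmensdorfer \cite{Hel} found several self-expanders asymptotic to the same round double cone, so symmetry cannot in general be deduced from uniqueness. Nevertheless, Fong--McGrath \cite[Theorem 1.1]{FM} proved that a complete mean-convex self-expander with one or two ends, $C^2$-asymptotic to coaxial round cones, is rotationally symmetric, and that $C^1$ asymptotics suffice if it is also convex. They derive elliptic equations for $H$ and for the normal part $f$ of a rotation field, and prove a Liouville theorem by studying $f/(H+\varepsilon)$. To apply it, they estimate the second fundamental form along the ends.

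Later, Bernstein--Wang \cite[Lemma 8.3]{BWdeg} extended the symmetry to weakly stable self-expanders by analyzing Jacobi fields on conical ends. For a single non-flat round cone, they constructed the graphical self-expander and showed that there is no other \cite[Proposition 5.1]{BWcpt}. Chen \cite{Chen} used parabolic moving planes to remove mean-convexity for embedded flows out of a double cone whose halves lie in opposite half-spaces. Smoczyk \cite{Smo} for $n=2$ and Xie \cite{Xie} for $n\ge3$ proved that mean-convex self-expanders smoothly asymptotic to convex cones are convex, and Xie deduced that each component has one end.

We prove the following by a direct comparison argument. It contains every case of the theorem of Fong and McGrath.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a complete self-expander with finitely many ends, which are $C^0$-asymptotic (Definition \ref{def:end}) to round cones with a common axis. Assume that either
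\begin{itemize}
\item $\Sigma$ has only one end; or
\item $\Sigma$ is mean-convex.
\end{itemize}
Then $\Sigma$ is rotationally symmetric about that axis. In fact, the image of each component of $\Sigma$ is the entire graph of a radial function.
\end{theorem}

The idea is as follows. If $\Sigma$ has one end, let $d$ be the largest difference in height between two of its points at equal distance from the axis. If $d>0$, then the flow $\sqrt t\,\Sigma$ and a rotated copy of it, raised by $d$, meet for the first time at $t=1$. The avoidance principle forbids this. Mean-convexity is used only to reduce to one end: by \eqref{eq:expander} it makes the radial projection $\Sigma\to S^n$ a local diffeomorphism, and each component turns out to be a single sheet over a spherical cap.

The closest earlier results are \cite[Proposition 5.1]{BWcpt} for the first step and \cite{Xie} for the second. Here $\Sigma$ is compared with itself, so no model solution has to be constructed, and the ends are counted without proving convexity. The individual tools are classical. Sliding goes back to Alexandrov, and the passage from a self-expander to its flow, which makes all rigid motions available, is also used in \cite{Chen}. Star-shapedness of mean-convex self-expanders is familiar from \cite{Ding}. The covering argument is modelled on Hadamard's for ovaloids, and our logarithmic barrier plays the role of the catenoid in the half-space theorem of Hoffman--Meeks \cite{HM}.

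\section{Avoidance Principle for Self-Expanders}

Write points of $\R^{n+1}$ as $x=(x',z)\in\R^n\times\R$, and set $\rho=|x'|$ and $e=(0,1)$. We regard $\rho$ and $z$ as functions on $\Sigma$ through $F=(F',z)$. The group $O(n)$ acts on the factor $\R^n$.

We need only the local form of the avoidance principle, and we recall its standard proof.

\begin{lemma}[cf.\ {\cite[Section 2.2]{Man}}]\label{lem:avoid}
Consider two smooth families of immersed hypersurfaces without boundary which move by MCF for $0<t\le1$. If they are disjoint for every $t<1$, then they are disjoint at $t=1$.
\end{lemma}

\begin{proof}
Suppose that a sheet of one meets a sheet of the other at $t=1$. They are tangent there, since a transverse intersection would persist at slightly earlier times. For $1-\delta<t\le1$ the sheets are therefore graphs of functions $v_1,v_2$ over a small ball $B$ about the contact point in the common tangent plane. Both functions solve the graphical MCF equation, so $w=v_1-v_2$ solves a uniformly parabolic equation $w_t=a^{ij}w_{ij}+b^iw_i$ with bounded coefficients. Since $w$ has no zero on $B\times(1-\delta,1)$, we may assume that it is positive there. By the strong maximum principle \cite[Chapter 3]{PW}, it is still positive on $B$ at $t=1$, a contradiction.
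\end{proof}

\begin{theorem}\label{thm:slide}
Let $\Sigma$ be a nonempty, properly immersed self-expander. Suppose that for some $\kappa\in\R$ the function $\eta=z-\kappa\rho$ tends to $0$ as $|F|\to\infty$. Then $F(\Sigma)$ is an entire graph of the form $z=g(\rho)$.
\end{theorem}

\begin{proof}
The function $\eta$ is bounded, so $F':\Sigma\to\R^n$ is proper. Define
\[
d=\sup\{z(p)-z(q):\ p,q\in\Sigma,\ \rho(p)=\rho(q)\}\ge0 ,
\]
and suppose that $d>0$. For the pairs in question, $z(p)-z(q)=\eta(p)-\eta(q)$, which tends to $0$ as the common value of $\rho$ tends to infinity. Hence $d$ is attained by some pair $(p,q)$. Choose $Q\in O(n)$ with $F(p)=QF(q)+de$. Then the two mean curvature flows
\[
\sqrt t\,F\qquad\text{and}\qquad \sqrt t\,QF+de
\]
meet at $t=1$. They do not meet at any $t<1$, since a common point would give two points of $\Sigma$ with the same $\rho$ whose heights differ by $d/\sqrt t>d$. This contradicts Lemma \ref{lem:avoid}.

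Thus $d=0$, which means that $z$ is a function of $\rho$ on $\Sigma$. In particular $F'$ determines $F$, so $F'$ is locally injective. Its image is open by invariance of domain and closed by properness, and is therefore all of $\R^n$.
\end{proof}

\section{Asymptotically Conical Ends}

We now fix the notion of a conical end and count the ends of a mean-convex self-expander. For $x\ne0$, let $\theta\in[0,\pi]$ be the angle between $x$ and $e$, so that $\cot\theta=z/\rho$ off the axis.

\begin{definition}
For $0<\alpha<\pi$, the \emph{round cone of angle $\alpha$} is $\cone=\{z=\rho\cot\alpha\}$.
\end{definition}

Thus a cone may open upward, open downward, or be flat. Different ends are allowed to have the same cone.

\begin{definition}\label{def:end}
An end $E\subset\Sigma$ is \emph{$C^0$-asymptotic to $\cone$} if it has $C^1$ coordinates $(r,\omega)\in[r_0,\infty)\times S^{n-1}$ in which it is a normal graph over the cone,
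\begin{equation}\label{eq:graph}
F(r,\omega)=r\,(\omega\sin\alpha,\ \cos\alpha)+u(r,\omega)\,(-\omega\cos\alpha,\ \sin\alpha),
\end{equation}
with $u\to0$ uniformly as $r\to\infty$.
\end{definition}

The $C^k$-asymptotic ends of \cite{FM}, $k=1,2$, satisfy in addition $|\nabla^ju|=o(r^{-j})$ on the cone for $1\le j\le k$. As usual, saying that $\Sigma$ has ends $E_1,\dots,E_m$ means that these sets are disjoint and that the rest of $\Sigma$ is relatively compact. Since $|F|\ge r$ in \eqref{eq:graph}, the immersion is then proper and each $E_i$ is closed in $\Sigma$.

This section is devoted to the following statement.

\begin{proposition}\label{prop:oneend}
Let $\Sigma$ be a connected mean-convex self-expander with ends $E_1,\dots,E_m$, $m\ge1$, where $E_i$ is $C^0$-asymptotic to $\mathcal C_{\alpha_i}$. Then $m=1$.
\end{proposition}

We begin with two observations. First, after increasing $r_0$, formula \eqref{eq:graph} gives $F'=\rho\,\omega$ with $\rho>0$ on $E$, and
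\begin{equation}\label{eq:coords}
r=\rho\sin\alpha+z\cos\alpha,\qquad z-\rho\cot\alpha=\frac{u}{\sin\alpha}.
\end{equation}
Also $\rho\to\infty$ and $\theta\to\alpha$ uniformly as $r\to\infty$.

Second, on a mean-convex self-expander we have $\langle F,\nu\rangle=2H>0$. The position vector is thus nowhere zero and nowhere tangent, so
\[
P=\frac{F}{|F|}:\Sigma\to S^n
\]
is a local diffeomorphism. The next lemma shows that an end approaches a non-flat cone from the inside.

\begin{lemma}\label{lem:inside}
Let $E$ be an end of a mean-convex self-expander, $C^0$-asymptotic to $\cone$. Then $\partial_r\theta$ is everywhere positive or everywhere negative on $E$. If $\alpha<\pi/2$, it is positive.
\end{lemma}

\begin{proof}
On $E$ we have $P=(\omega\sin\theta,\cos\theta)$. Since $\partial_rP\neq0$ and $E$ is connected, the first claim follows.

Let $\alpha<\pi/2$. It suffices to find one point where $\partial_r\theta>0$. For $a>0$, the function $\psi=z-a\log\rho$ tends to $+\infty$ along $E$ by \eqref{eq:coords}. Fix $p_0\in E$ with $\rho(p_0)>\max_{\partial E}\rho$, and take $a$ so large that $\psi(p_0)<\min_{\partial E}\psi$. Then $\psi$ attains its minimum over $E$ at an interior point $p$. In other words, $E$ touches a graph $z=a\log\rho+c$ from above at $p$.

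With $W=\sqrt{1+a^2/\rho^2}$, this graph has upward normal $N=W^{-1}(-a\omega/\rho,1)$ and mean curvature
\[
\frac{a}{\rho^2W}\left(n-1-\frac1{W^2}\right)>0 .
\]
So the mean curvature of $E$ at $p$ with respect to $N$ is positive as well. By \eqref{eq:expander} it equals $\frac12\langle F,N\rangle=(z-a)/(2W)$, and hence $z>a$ at $p$.

At $p$ we also have $\partial_r\psi=0$, that is, $\partial_rz=(a/\rho)\,\partial_r\rho$. Differentiating the first identity in \eqref{eq:coords} gives $1=(\sin\alpha+(a/\rho)\cos\alpha)\,\partial_r\rho$, so $\partial_r\rho>0$ there. Therefore
\[
\partial_r\cot\theta=\partial_r\Big(\frac z\rho\Big)=\frac{a-z}{\rho^2}\,\partial_r\rho<0\quad\text{at }p,
\]
which means $\partial_r\theta(p)>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:oneend}]
Let $E$ be an end whose cone $\cone$ is closest to the axis, that is, for which $\sin\alpha$ is least. After a reflection $z\mapsto-z$ if necessary, $\alpha\le\pi/2$, and every $\alpha_i$ lies in $[\alpha,\pi-\alpha]$. We may assume that $\partial_r\theta>0$ on $E$. If $\alpha<\pi/2$, this is Lemma \ref{lem:inside}. If $\alpha=\pi/2$, then all the $\alpha_i$ equal $\pi/2$, and we are free to reflect once more. Thus $\theta$ increases to $\alpha$ along each curve $\omega=\mathrm{const}$ in $E$. With $\beta=\max_{\partial E}\theta<\alpha$, we obtain the following inclusions in $S^n$:
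\begin{equation}\label{eq:collar}
\{\beta<\theta<\alpha\}\ \subset\ P(E)\ \subset\ D:=\{\theta<\alpha\}.
\end{equation}

Since $\theta\to\alpha_i\ge\alpha$ along each end $E_i$, every compact subset of the cap $D$ has compact preimage under $P$. So $P:P^{-1}(D)\to D$ is a proper local diffeomorphism, hence a covering map. As $D$ is simply connected, the component $U$ of $P^{-1}(D)$ containing $E$ is mapped diffeomorphically onto $D$. By \eqref{eq:collar},
\[
U=E\cup K,\qquad\text{where } K=(P|_U)^{-1}(\{\theta\le\beta\})\text{ is compact.}
\]
Thus $U$ is closed as well as open in $\Sigma$. Hence $\Sigma=E\cup K$, and $E$ is the only end.
\end{proof}

\section{Main Results}

The next two propositions are the two cases of Theorem \ref{thm:main}. We take the common axis of the cones to be $\R e$. Note that a self-expander has no compact component, because $\Delta|F|^2=2n+4H^2>0$.

\begin{proposition}\label{prop:one}
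If a complete self-expander $\Sigma$ has a single end, which is $C^0$-asymptotic to $\cone$, then $F(\Sigma)$ is an entire graph $z=g(\rho)$.
\end{proposition}

\begin{proof}
The immersion is proper, and $z-\rho\cot\alpha\to0$ at infinity by \eqref{eq:coords}. Apply Theorem \ref{thm:slide} with $\kappa=\cot\alpha$.
\end{proof}

\begin{proposition}\label{prop:many}
If a complete mean-convex self-expander has finitely many ends, $C^0$-asymptotic to cones $\mathcal C_{\alpha_1},\dots,\mathcal C_{\alpha_m}$, then the image of each component is an entire graph $z=g(\rho)$.
\end{proposition}

\begin{proof}
Each component is noncompact, so it has exactly one end by Proposition \ref{prop:oneend}. Apply Proposition \ref{prop:one} to it.
\end{proof}

This proves Theorem \ref{thm:main}. No decay of the derivatives of $u$ was used, so the convex $C^1$ case of \cite{FM} needs no separate argument.

\begin{remark}\label{rem:weak}
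Proposition \ref{prop:many} also holds if only $H\ge0$. Let $A$ be the second fundamental form. Taking the Laplacian of \eqref{eq:expander}, with $\Delta F=H\nu$ and $\Delta\nu=-\nabla H-|A|^2\nu$, gives the well-known identity
\[
\Delta H+\tfrac12\langle F,\nabla H\rangle=-\left(|A|^2+\tfrac12\right)H .
\]
By the strong maximum principle, on each component either $H>0$ or $H\equiv0$. The first case was treated above. In the second, the position vector is everywhere tangent, so the component is a complete smooth cone, that is, a hyperplane. It has one end, and Proposition \ref{prop:one} applies.
\end{remark}

\end{document}
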